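\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,tcolorbox,hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{Diag}
\DeclareMathOperator{\off}{Off}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\med}{Med}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\argmin}{argmin}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Sharp Rates for Covariance Estimation under Missing Observations, Heavy Tails and Corruption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate the covariance matrix of a random vector under $L_4-L_2$ moment equivalence, when coordinate $j$ is observed with probability $p_j$ and an adversary replaces a fraction of the sample. We prove a dimension-free operator norm bound in which the probabilities enter only through the ratios $\Sigma_{jj}/p_j$, together with matching lower bounds. For a common unknown probability $p$, the bound contains that of Abdalla. It improves the complexity term by a factor of up to $p^{-1/2}$ and the confidence term by a factor of up to $p^{-1}$. We also give low-degree evidence that such bounds cannot be attained in polynomial time.
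\end{abstract}

\section{Introduction}

With complete data, a covariance matrix $\Sigma$ can be estimated at the Gaussian rate as soon as the one-dimensional marginals have bounded kurtosis \cite{AZ,OR}. The rate is governed by the effective rank $\mathbf r(\Sigma)=\tr(\Sigma)/\|\Sigma\|$. In the model of Lounici \cite{Lou}, each entry of each of the $N$ sample vectors is seen only with probability $p$. For that model, Abdalla \cite{Abd} constructed an estimator such that, with probability at least $1-\delta$,
\begin{equation}\label{eq:old}
\|\widehat\Sigma-\Sigma\|\le \frac{C(\kappa)}{p}\,\|\Sigma\|\sqrt{\frac{\mathbf r(\Sigma)+\log(1/\delta)}{N}},
\end{equation}
where $\kappa$ is the moment equivalence constant defined below.

The factor $1/p$ is necessary for the worst matrix of a given effective rank. For other matrices it can be far too large. If the leading eigenvectors are spread over many coordinates, then a row with few observed entries still carries information about them. We quantify this effect, and obtain an estimator with the following features.
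\begin{itemize}
\item \textbf{Sharper Rate:} The bound is never worse than \eqref{eq:old}, up to a constant. It is of smaller order when $p$ and $\max_j\Sigma_{jj}/\|\Sigma\|$ are both small.
\item \textbf{Unequal Probabilities:} Each coordinate may have its own probability of being observed.
\item \textbf{Corruption:} A fraction of the rows, including their patterns of missing entries, may be chosen by an adversary.
\item \textbf{Adaptivity:} The estimator uses neither $\kappa$ nor any information about $\Sigma$.
\end{itemize}

Here is the model. Let $d\ge2$, and let $X\in\R^d$ be centred with covariance $\Sigma\neq0$. We assume \emph{$L_4-L_2$ moment equivalence} with constant $\kappa$, that is,
\begin{equation}\label{eq:hyp}
\E\langle X,v\rangle^4\le\kappa^4(v^T\Sigma v)^2\qquad\text{for all }v\in\R^d.
\end{equation}
The \emph{mask} $\xi\in\{0,1\}^d$ is independent of $X$ and has independent entries with means $\bp=(p_1,\dots,p_d)\in(0,1]^d$. A clean row is the pair $(\xi,Y)$, where $Y=\xi\odot X$ is the entrywise product. As in \cite{Abd}, a missing entry can thus be told apart from a zero. An \emph{$\eta$-corrupted sample} is obtained from $N$ independent clean rows by an adversary who inspects them and replaces at most $\eta N$ of them by arbitrary elements of $\{0,1\}^d\times\R^d$.

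Put $\lambda=\|\Sigma\|$ and $a_j=\Sigma_{jj}/p_j$. In the analysis we label the coordinates so that $a_1\ge\dots\ge a_d$, and we write $A=\sum_{j\ge2}a_j$. The roles of the operator norm and of the effective rank will be played by
\[
\Lambda=\sqrt{(\lambda+a_1)(\lambda+a_2)}\qquad\text{and}\qquad r_\bp=\frac{\lambda+A}{\lambda+a_2}\ge1 .
\]

\begin{theorem}[Main result]\label{thm:main}
There is an absolute constant $C$ with the following property. Let $X$ satisfy \eqref{eq:hyp}, let $\delta\in(0,1/2]$ and $\eta\in[0,1]$, and suppose that either
\begin{itemize}
\item[(a)] $\bp$ is known up to a common factor (for instance, all $p_j$ equal an unknown $p$), or
\item[(b)] $\bp$ is entirely unknown, and $\min_jp_j\ge C\kappa^4\big(\eta+\log(d/\delta)/N\big)$.
\end{itemize}
There is an estimator $\widehat\Sigma$, using only the $\eta$-corrupted sample, $\eta$, $\delta$ and, in case (a), the ratios $p_j/p_l$, such that with probability at least $1-\delta$,
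\[
\|\widehat\Sigma-\Sigma\|\le C\kappa^2\,\cR,\qquad\text{where}\quad \cR:=\Lambda\sqrt{\frac{r_\bp+\log(1/\delta)}{N}+\eta}.
\]
\end{theorem}

Case (a) places no restriction on $N$, $d$ or $\bp$. Suppose that all $p_j$ equal $p$, and let $\mu=\max_j\Sigma_{jj}/\|\Sigma\|$, so that $\mathbf r(\Sigma)/d\le\mu\le1$. Then the theorem gives
\begin{equation}\label{eq:new}
\|\widehat\Sigma-\Sigma\|\lesssim\kappa^2\|\Sigma\|\left[\sqrt{\Big(1+\frac\mu p\Big)\frac{\mathbf r(\Sigma)}{pN}}+\Big(1+\frac\mu p\Big)\sqrt{\frac{\log(1/\delta)}{N}+\eta}\,\right].
\end{equation}
Taking $\eta=0$ and bounding $\mu$ by one recovers \eqref{eq:old}. If $\mu\lesssim p$, the first term scales as $p^{-1/2}$ and the second does not depend on $p$ at all.

For example, let all variances be $1$, let all correlations be $1/2$, and let $p=1/d$. For fixed $\kappa$, a small relative error requires $N\gtrsim d^2\log(1/\delta)$ in \eqref{eq:old}. By \eqref{eq:new}, $N\gtrsim d+\log(1/\delta)$ is enough, even if a small constant fraction of the rows is corrupted.

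Our second result shows that $\cR$ is the right quantity. Fix $\sigma_1,\dots,\sigma_d>0$ and $\lambda$ with $\max_j\sigma_j^2\le\lambda\le\sum_j\sigma_j^2$. Consider the class of centred laws that satisfy \eqref{eq:hyp} with $\kappa=2$, $\|\Sigma\|\le\lambda$, and $\Sigma_{jj}\le\sigma_j^2$ for all $j$. Let $\cR^*$ be the infimum of those $t$ for which some estimator has error at most $t$ with probability at least $1-\delta$, for every law in the class and every (possibly randomized) adversary. This estimator may know all the parameters.

\begin{theorem}[Minimax rate]\label{thm:lower}
Let $\delta\le1/8$, and compute $\cR$ from $\lambda$ and $a_j=\sigma_j^2/p_j$. Then $\cR^*\asymp\min\{\lambda,\cR\}$ in each of the following cases:
\begin{itemize}
\item[(i)] the $p_j$ are all equal and the $\sigma_j$ are all equal, with $N$ and $\eta$ arbitrary;
\item[(ii)] the $p_j$ and the $\sigma_j$ are arbitrary, and $\eta+(d+\log(1/\delta))/N\le\min_jp_j^2$.
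\end{itemize}
\end{theorem}

\paragraph{Literature Review:}
The closest result is \eqref{eq:old}, which to our knowledge is the best available bound for heavy-tailed data with missing entries. It matches the lower bounds of \cite{Lou,LP}. Those bounds constrain only the norm and the effective rank, so they are consistent with \eqref{eq:new}. For sub-Gaussian data, the factor $1/p$ was obtained earlier, with additional logarithms, by Klochkov and Zhivotovskiy \cite{KZ}. For $p=1$, \eqref{eq:new} is the fourth-moment bound of Abdalla and Zhivotovskiy \cite{AZ} and of Oliveira and Rico \cite{OR}, recently extended to tensors in \cite{ORT}.

Unequal probabilities were studied by Pavez and Ortega \cite{PO}, whose bounds hold in expectation and contain logarithmic factors. They were also studied by Lounici and Pacreau \cite{LP}, for sub-Gaussian data and known $\bp$. There the upper bound carries the factor $p_{\max}/p_{\min}^2$ and the lower bound the factor $1/p_{\max}$. If $\Sigma=I_d$ and only one coordinate is ever missing, these factors are $p_{\min}^{-2}$ and $1$. Our results show that the correct factor is $p_{\min}^{-1/2}$. The contamination considered in \cite{LP} is random and cell-wise, which is a different model from ours.

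A transition between two powers of $p$ was found earlier by Zhu, Wang and Samworth \cite{ZWS}, for the estimation of principal subspaces in a light-tailed spiked model. The first term of \eqref{eq:new} is a counterpart of that transition for arbitrary covariance matrices.

Like the estimator of \cite{Abd}, ours is not computationally efficient, and \cite{Abd} asks whether an efficient one exists. Proposition \ref{prop:hard} gives evidence that it does not. Any estimator satisfying \eqref{eq:old}, even just for $p=1$, solves a planted vector problem on which polynomials of degree proportional to $d$ fail. Earlier evidence of this kind \cite{CHKRT} concerned a subroutine of median-of-means algorithms.

\paragraph{Proposed Estimator:}
Following \cite{Lou,Abd}, we treat the diagonal and off-diagonal parts separately. For $\mathbf q\in(0,\infty)^d$, define
\begin{equation}\label{eq:OD}
O(Y,\mathbf q)=\off\Big[\Big(\frac{Y_jY_l}{q_jq_l}\Big)_{j,l}\Big],\qquad D(Y,\mathbf q)=\diag\Big(\frac{Y_1^2}{q_1},\dots,\frac{Y_d^2}{q_d}\Big).
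\end{equation}
For $\mathbf q=\bp$, these matrices have expectations $\off(\Sigma)$ and $\diag(\Sigma)$. We plug in an estimate of $\bp$ and estimate both expectations by a minimax median of means, in the spirit of \cite{LM,DL}. The number of blocks is chosen by the method of Goldenshluger and Lepski \cite{GL}.

The analysis uses the three variance parameters of a random matrix that appear in Catoni and Giulini \cite[Section 4]{CG}. The gain over \eqref{eq:old} comes from evaluating them through an orthogonal expansion in the mask. Two further points need care. First, the adversary can make the estimate of $\bp$ depend on the whole sample, so splitting the sample does not give independence. We prove instead a bound that is uniform over diagonal rescalings. Second, estimating $\bp$ one coordinate at a time lets the adversary bias every coordinate at once. We estimate it jointly, in a weighted norm that is learned from the data.

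\paragraph{Organization.}
Section \ref{sec:oracle} treats the case of known $\bp$. Section \ref{sec:main} estimates $\bp$ and proves Theorem \ref{thm:main}. Section \ref{sec:lower} contains the statistical and computational lower bounds.

\paragraph{Notation.}
The letters $C,c$ stand for positive absolute constants whose values may vary. We write $f\lesssim g$ for $f\le Cg$, and $f\asymp g$ if also $g\lesssim f$. The Euclidean, operator and Frobenius norms are $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$, and $[d]=\{1,\dots,d\}$. The matrix $\off(M)$ is $M$ with its diagonal set to zero, and $\diag(M)=M-\off(M)$. The median $\med$ of an even number of values is the average of the two middle ones. We set $\eps=\eta+\log(1/\delta)/N$. Then $\eps\gtrsim1/N$, and
\begin{equation}\label{eq:R2}
\cR^2=(\lambda+a_1)\Big[\frac{\lambda+A}{N}+(\lambda+a_2)\,\eps\Big].
\end{equation}

\section{Oracle Estimator}\label{sec:oracle}

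We first define a procedure $\mathcal E$ that takes symmetric matrices $T_1,\dots,T_N$ and returns a symmetric matrix. Let $C_0=2200$ and $k_0=\lceil C_1\eps N\rceil$, where $C_1\ge100$ is a sufficiently large absolute constant.

For an integer $k\le N/2$, fix $2k$ disjoint blocks in $[N]$, each of size $m=\lfloor N/(2k)\rfloor\ge N/(4k)$. The averages of a sequence $(T_i)$ over these blocks are denoted by $\bar T_b$ and $\bar T_b'$, for $b\in[k]$. Call $b$ \emph{spoiled} if one of its two blocks contains a corrupted index. When $k\ge k_0$, at most $k/100$ values of $b$ are spoiled.

Let $\mathcal K$ consist of $N$ and of the integers $2^ik_0\le N/2$, $i\ge0$. Set $\widehat\Gamma_N=0$ and $V_N=0$. For the other $k\in\mathcal K$, set
\begin{gather*}
\widehat\Gamma_k\in\argmin_{S=S^T}\ \sup_{|u|=|v|=1}\big|u^TSv-\med_{b\in[k]}u^T\bar T_bv\big|,\\
F_k=\min\big\{x\ge0:\ \#\{b:\|\bar T_b-\bar T_b'\|_F>x\}\le k/20\big\},\qquad V_k=64C_0F_k/k .
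\end{gather*}
The output is $\mathcal E(T_1,\dots,T_N)=\widehat\Gamma_{\hat k}$, where $\hat k$ minimizes $G_k+V_k$ over $\mathcal K$ and
\[
G_k=\max_{l\in\mathcal K,\ l\le k}\big(\|\widehat\Gamma_k-\widehat\Gamma_l\|-V_k-V_l\big)_+ .
\]
The main statement of this section is the following.

\begin{proposition}\label{prop:oracle}
Let $M_1,\dots,M_N$ be independent copies of a random symmetric matrix $M$ with mean $\Gamma$. Suppose that for some $s>0$, $r\ge1$ and all unit vectors $u,v$,
\begin{equation}\label{eq:three}
\E(u^TMv)^2\le s^2,\qquad \E|Mv|^2\le s^2r,\qquad \E\|M\|_F^2\le s^2r^2 .
\end{equation}
Then, with probability at least $1-\delta/4$,
\[
\|\mathcal E(T_1,\dots,T_N)-H\Gamma H\|\lesssim s\sqrt{r/N+\eps}
\]
holds simultaneously for all diagonal matrices $H$ with diagonal entries in $[1/2,2]$ and all symmetric $T_1,\dots,T_N$ such that $T_i\ne HM_iH$ for at most $\eta N$ indices.
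\end{proposition}

Together with the next lemma, the case $H=I_d$ proves the bound of Theorem \ref{thm:main} for known $\bp$.

\begin{lemma}\label{lem:var}
Both $O(Y,\bp)$ and $D(Y,\bp)$ satisfy \eqref{eq:three} with $s=2\kappa^2\Lambda$ and $r=r_\bp$.
\end{lemma}

We use the PAC-Bayesian inequality in the form of \cite[Proposition 2.1]{CG}. Here $\mathcal{KL}$ is the Kullback--Leibler divergence.

\begin{lemma}\label{lem:pac}
Let $W_1,\dots,W_k$ be independent copies of $W$, let $\rho_0$ be a probability measure on a parameter space, and let $f$ be bounded and measurable. For $x>0$, with probability at least $1-e^{-x}$, every probability measure $\rho\ll\rho_0$ satisfies
\[
\frac1k\sum_{b=1}^k\E_{\theta\sim\rho}f(W_b,\theta)\le\E_{\theta\sim\rho}\log\E_We^{f(W,\theta)}+\frac{\mathcal{KL}(\rho,\rho_0)+x}{k}.
\]
\end{lemma}

It yields a counting lemma. Smoothing an indicator in this way is an idea from \cite{OR}, and the bilinear smoothing is that of \cite{CG}.

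\begin{lemma}\label{lem:count}
Let $W_1,\dots,W_k$ be independent copies of a random rectangular matrix $W$. Suppose that for some $t\ge0$ and all unit vectors $u,v$,
\[
\E(u^TWv)^2\le t^2,\qquad \max\{\E|Wv|^2,\E|W^Tu|^2\}\le kt^2,\qquad \E\|W\|_F^2\le k^2t^2 .
\]
Then, with probability at least $1-e^{-k/200}$, we have $\#\{b:|u^TW_bv|>C_0t\}\le k/10$ for all unit vectors $u,v$.
\end{lemma}

Lemmas \ref{lem:var} and \ref{lem:count} are proved at the end of the section. To prove the proposition, we split the error of $\widehat\Gamma_k$ into an unknown term that increases with $k$ and the observable term $V_k$.

\begin{proof}[Proof of Proposition \ref{prop:oracle}]
\textbf{A fixed number of blocks:} Fix $k\in\mathcal K$ with $k\le N/2$. Let $\bar M,\bar M'$ be two independent block averages of the $M_i$. Choose $f\ge0$ such that
\[
\PP(\|\bar M-\bar M'\|_F>f)\le0.1\le\PP(\|\bar M-\bar M'\|_F\ge f).
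\]
By Fubini's theorem, some deterministic closed Frobenius ball $\mathcal B$ of radius $f$ satisfies $\PP(\bar M\in\mathcal B)\ge0.9$. Define
\[
\Gamma^*=\E[\bar M\mid\bar M\in\mathcal B],\qquad W_b=(\bar M_b-\Gamma^*)\mathbf 1\{\bar M_b\in\mathcal B\}.
\]
By convexity $\Gamma^*\in\mathcal B$, so $\|W_b\|_F\le2f$. By Jensen's inequality, $(u^T(\Gamma^*-\Gamma)v)^2\le s^2/(0.9m)$ for unit $u,v$. Hence $\|\Gamma^*-\Gamma\|\le2s/\sqrt m$.

A conditional mean minimizes the conditional mean square error. So, for any linear map $\ell$ into a Euclidean space,
\[
\E|\ell(W_b)|^2\le\E|\ell(\bar M-\Gamma)|^2\le\E|\ell(M)|^2/m .
\]
Therefore Lemma \ref{lem:count} applies to the $W_b$ with
\[
t=\frac{s}{\sqrt m}\Big(1+\sqrt{\frac rk}\Big)+\frac{2f}{k}.
\]
By Markov's inequality, $\PP(\|\bar M-\bar M'\|_F>15sr/\sqrt m)\le2/225<0.01$. Hoeffding's inequality now shows that, with probability at least $1-4e^{-ck}$, the conclusion of Lemma \ref{lem:count} holds and
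\begin{enumerate}
\item $\|\bar M_b-\bar M_b'\|_F\ge f$ for at least $0.08k$ values of $b$;
\item $\|\bar M_b-\bar M_b'\|_F>15sr/\sqrt m$ for at most $0.03k$ values of $b$;
\item $\bar M_b\notin\mathcal B$ for at most $0.12k$ values of $b$.
\end{enumerate}
Since $k_0\ge C_1\log(1/\delta)$, the sum of $4e^{-ck}$ over $k=2^ik_0$ is at most $\delta/4$ when $C_1$ is large. We work on the intersection of these events, which depends only on the $M_i$.

Take any $H$ and $(T_i)$ as in the statement. The map $S\mapsto HSH$ changes Frobenius norms by a factor in $[1/4,4]$, and at most $0.01k$ values of $b$ are spoiled. Properties 1 and 2 therefore give
\begin{equation}\label{eq:F}
f/4\le F_k\le60sr/\sqrt m .
\end{equation}
Fix unit vectors $u,v$, and use the conclusion of Lemma \ref{lem:count} in the directions of $Hu$ and $Hv$. For at least $(1-0.1-0.12-0.01)k>k/2$ values of $b$,
\[
|u^T(\bar T_b-H\Gamma H)v|=|(Hu)^T(W_b+\Gamma^*-\Gamma)(Hv)|\le4C_0t+8s/\sqrt m .
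\]
The right-hand side thus bounds the objective defining $\widehat\Gamma_k$ at $S=H\Gamma H$. By the triangle inequality, $\|\widehat\Gamma_k-H\Gamma H\|\le8C_0t+16s/\sqrt m$. Using \eqref{eq:F} and $m\ge N/(4k)$, we obtain
\begin{equation}\label{eq:BV}
\|\widehat\Gamma_k-H\Gamma H\|\le B_k+V_k,\qquad B_k:=Cs\sqrt{\frac{k+r}{N}},\qquad V_k\lesssim\frac{sr}{\sqrt{kN}} .
\end{equation}
These bounds also hold for $k=N$, because $\|H\Gamma H\|\le4s$.

\textbf{Choice of the number of blocks:} Since $B_k$ increases with $k$, \eqref{eq:BV} gives $G_k\le2B_k$. For every $k\in\mathcal K$, the definitions of $G_k$ and $\hat k$ give
\[
\|\widehat\Gamma_{\hat k}-\widehat\Gamma_k\|\le G_{\hat k}+V_{\hat k}+G_k+V_k\le2(G_k+V_k).
\]
It follows that $\|\widehat\Gamma_{\hat k}-H\Gamma H\|\le5B_k+3V_k$ for every $k\in\mathcal K$. Let $k_*=\max\{k_0,r\}$. If $k_*\le N/4$, choose $k\in\mathcal K\cap[k_*,2k_*]$. Otherwise choose $k=N$, for which $V_N=0$. In both cases $B_k+V_k\lesssim s\sqrt{k_*/N}\lesssim s\sqrt{r/N+\eps}$.
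\end{proof}

It remains to prove the two technical lemmas.

\begin{proof}[Proof of Lemma \ref{lem:var}]
By \eqref{eq:hyp} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
\E\langle X,x\rangle^2\langle X,y\rangle^2\le\kappa^4(x^T\Sigma x)(y^T\Sigma y)\qquad\text{for all }x,y\in\R^d.
\end{equation}
Write $\xi_j/p_j=1+\zeta_j$. The $\zeta_j$ are centred, independent of each other and of $X$, and $\E\zeta_j^2\le\E(1+\zeta_j)^2=1/p_j$. Let $v^{(j)}$ be the vector $v$ with coordinate $j$ set to zero. We will use that $\Sigma_{jj}\le\lambda$ and $\Lambda^2r_\bp=(\lambda+a_1)(\lambda+A)$.

\textbf{Off-diagonal part:} Let $O=O(Y,\bp)$. Expanding in the $\zeta_j$,
\begin{align*}
u^TOv={}&\Big(\langle X,u\rangle\langle X,v\rangle-\sum_ju_jv_jX_j^2\Big)+\sum_j\zeta_jX_j\big(u_j\langle X,v^{(j)}\rangle+v_j\langle X,u^{(j)}\rangle\big)\\
&+\sum_{j<l}\zeta_j\zeta_l\,(u_jv_l+u_lv_j)X_jX_l .
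\end{align*}
Given $X$, the variables $1$, $\zeta_j$ and $\zeta_j\zeta_l$ ($j<l$) are orthogonal. The first bracket has $L_2$ norm at most $\kappa^2\lambda+\kappa^2\sum_j|u_jv_j|\Sigma_{jj}\le2\kappa^2\lambda$. Hence, by \eqref{eq:cs},
\begin{align*}
\kappa^{-4}\E(u^TOv)^2&\le4\lambda^2+2\lambda\sum_ja_j(u_j^2+v_j^2)+2\sum_{j\ne l}a_ja_lu_j^2v_l^2\\
&\le4\lambda^2+4\lambda a_1+2a_1a_2\le4\Lambda^2 .
\end{align*}
Next, $(Ov)_j=(1+\zeta_j)X_j\big(\langle X,v^{(j)}\rangle+\sum_{l\ne j}\zeta_lv_lX_l\big)$, so
\[
\kappa^{-4}\E|Ov|^2\le\lambda(a_1+A)+\sum_lv_l^2a_l(a_1+A-a_l)\le\lambda(a_1+A)+a_1A\le\Lambda^2r_\bp .
\]
The middle inequality holds because $(a_1-a_l)(A-a_l)\ge0$ for every $l$. Finally, $\Lambda^2r_\bp^2\ge\max\{a_1A,A^2\}$, and therefore
\[
\kappa^{-4}\E\|O\|_F^2\le\sum_{j\ne l}a_ja_l\le2a_1A+A^2\le3\Lambda^2r_\bp^2 .
\]

\textbf{Diagonal part:} The matrix $D=D(Y,\bp)$ has diagonal entries $(1+\zeta_j)X_j^2$. By the same orthogonality,
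\[
\kappa^{-4}\E(u^TDv)^2\le\lambda^2+\sum_ju_j^2v_j^2\Sigma_{jj}a_j\le\lambda^2+\lambda a_1\le\Lambda^2 .
\]
Moreover, $\E|Dv|^2\le\E\|D\|_F^2\le\kappa^4\lambda(a_1+A)\le\kappa^4\Lambda^2r_\bp$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:count}]
We may assume $t>0$. Let $\beta=k/200$. Under $\rho_{u,v}$, let $\theta$ and $\nu$ be independent Gaussian vectors with means $u$ and $v$ and covariances $\beta^{-1}I$. For unit $u,v$ we have $\mathcal{KL}(\rho_{u,v},\rho_{0,0})=\beta$ and
\[
\E\,\E_{\rho_{u,v}}(\theta^TW\nu)^2=\E(u^TWv)^2+\frac{\E|Wv|^2+\E|W^Tu|^2}{\beta}+\frac{\E\|W\|_F^2}{\beta^2}\le201^2t^2 .
\]
As in \cite{Abd}, write $\theta^TW\nu-u^TWv=(\theta-u)^TWv+\theta^TW(\nu-v)$. For fixed $W$, the first term is symmetric, and the second is symmetric given $\theta$. Thus $|\theta^TW\nu|\ge|u^TWv|$ with $\rho_{u,v}$-probability at least $1/4$.

Apply Lemma \ref{lem:pac} with $f=\mathbf 1\{|\theta^TW\nu|>C_0t\}$ and $x=k/200$. Since $\log\E e^f\le(e-1)\E f$, Markov's inequality gives, for all unit $u,v$,
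\[
\frac{\#\{b:|u^TW_bv|>C_0t\}}{4k}\le\frac{(e-1)\,201^2}{C_0^2}+\frac1{100}<\frac1{40}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

After Section \ref{sec:oracle}, the only parameter left to estimate is $\bp$. We call an estimate $\widehat\bp$ \emph{admissible} if the ratios $h_j=p_j/\widehat p_j$ satisfy
\begin{equation}\label{eq:adm}
h_j\in[1/2,2]\ \text{ for all }j,\qquad \sum_j\Sigma_{jj}(h_j-1)^2\le C\Big(\frac AN+a_1\eps\Big).
\end{equation}
We need the usual bound for the scalar median of means, which follows from Lemma \ref{lem:count} for $1\times1$ matrices. Let $U$ be a real function of a row, and let $k_0\le k\le N/2$. Let $\widehat U$ be the median of the $k$ block averages of $U$, computed from the corrupted sample. With probability at least $1-e^{-k/200}$,
\begin{equation}\label{eq:mom}
|\widehat U-\E U|\le2C_0\sqrt{k\Var(U)/N}.
\end{equation}

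\subsection{Estimation of a Common Factor}

If the probabilities are very small, the adversary can hide their scale. We show that the zero matrix is then an accurate enough estimator.

\begin{lemma}\label{lem:a}
In case (a), there is a procedure that either returns an estimate $\widehat\bp$ or stops. With probability at least $1-\delta/4$, a returned estimate is admissible, and the procedure stops only if $\lambda\lesssim\cR$.
\end{lemma}

\begin{proof}
If $k_0>N/2$, we stop. In this case $\eps\gtrsim1$, so $\lambda\lesssim\cR$.

Otherwise, let $P=\sum_jp_j$ and $x=4C_0^2k_0/N\asymp\eps$. The number of observed entries in a clean row has mean $P$ and variance at most $P$. By \eqref{eq:mom} with $k=k_0$, its median of means satisfies $|\widehat P-P|\le\sqrt{Px}$ with probability at least $1-\delta/4$. Note also that
\[
\lambda\le\tr(\Sigma)=\sum_ja_jp_j\le a_1P .
\]
If $\widehat P\le6x$, we stop. Then $P-\sqrt{Px}\le6x$, which forces $P\le9x$. Hence $\lambda^2\le9\lambda a_1x\lesssim\cR^2$.

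If $\widehat P>6x$, we return $\widehat p_j=\widehat P\,p_j/P$, which depends on $\bp$ only through the known ratios. Here $P>4x$, since otherwise $\widehat P\le P+\sqrt{Px}\le6x$. Thus $|\widehat P-P|\le P/2$. All the $h_j$ equal $h=P/\widehat P\in[2/3,2]$, and
\[
\tr(\Sigma)(h-1)^2\le a_1P\cdot\frac{4x}{P}=4a_1x.\qedhere
\]
\end{proof}

\subsection{Estimation of Unequal Probabilities}

Condition \eqref{eq:adm} asks for an estimate of $\E\xi$ in the Euclidean norm with weights $g_j^*=\sqrt{\Sigma_{jj}}/p_j$. These weights are unknown, but it is enough to find them within a constant factor.

\begin{lemma}\label{lem:b}
In case (b), there is an estimate $\widehat\bp$ that is admissible with probability at least $1-\delta/4$.
\end{lemma}

\begin{proof}
\textbf{The weights:} Let $k_1=\lceil C_1(\eta N+\log(d/\delta))\rceil$. If the constant in (b) is large enough, then $2C_0\kappa^2\sqrt{k_1/(Np_j)}\le1/4$ for all $j$. In particular, $k_0\le k_1\le N/2$.

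Let $\widetilde p_j$ and $\widetilde y_j$ be the medians of means of $\xi_j$ and $Y_j^2$ with $k_1$ blocks. We have $\Var(\xi_j)\le p_j$, $\E Y_j^2=p_j\Sigma_{jj}$ and $\Var(Y_j^2)\le\kappa^4p_j\Sigma_{jj}^2$. By \eqref{eq:mom} and a union bound, with probability at least $1-\delta/8$,
\[
|\widetilde p_j-p_j|\le p_j/4\quad\text{and}\quad|\widetilde y_j-p_j\Sigma_{jj}|\le p_j\Sigma_{jj}/4\qquad\text{for all }j .
\]
We work on this event; if some $\widetilde p_j$ vanishes, the estimate may be defined arbitrarily. The weights $g_j=(\widetilde y_j/\widetilde p_j^{\,3})^{1/2}$ satisfy $g_j^*/2\le g_j\le2g_j^*$. The box $\mathcal Q=\prod_j[\frac45\widetilde p_j,\frac43\widetilde p_j]$ contains $\bp$, and $p_j/q_j\in[3/5,5/3]$ for every $\mathbf q\in\mathcal Q$.

\textbf{The joint estimate:} Now use $k_0$ blocks. Let $z_b$ be the block averages of the observed masks, and $\bar\xi_b$ those of the clean masks. Define
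\[
\widehat\bp\in\argmin_{\mathbf q\in\mathcal Q}\Phi(\mathbf q),\qquad \Phi(\mathbf q)=\sup_{|u|=1}\big|\med_{b\in[k_0]}\langle u,g\odot(z_b-\mathbf q)\rangle\big| .
\]
The vectors $W_b=g^*\odot(\bar\xi_b-\bp)$ have independent centred coordinates with variances at most $a_j/m$. Viewed as $d\times1$ matrices, they satisfy the assumptions of Lemma \ref{lem:count} with
\[
t^2=\frac1m\Big(a_1+\frac{a_1+A}{k_0}\Big)\lesssim a_1\eps+\frac AN .
\]
The conclusion of that lemma holds with probability at least $1-\delta/8$.

For each unit vector $u$, we can write $u\odot g=u'\odot g^*$ with $|u'|\le2$. At most $k_0/100$ values of $b$ are spoiled, so $\Phi(\bp)\le2C_0t$. The median commutes with translations, and therefore
\[
|g\odot(\widehat\bp-\bp)|\le\Phi(\widehat\bp)+\Phi(\bp)\le4C_0t .
\]
Finally, $\sqrt{\Sigma_{jj}}\,|h_j-1|=g_j^*h_j|\widehat p_j-p_j|\le4g_j|\widehat p_j-p_j|$. Squaring and summing gives \eqref{eq:adm}.
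\end{proof}

\subsection{Completion of the Proof of Theorem \ref{thm:main}}

The complete estimator is as follows. Every step uses the whole sample.
\begin{tcolorbox}
\begin{enumerate}
\item Compute $\widehat\bp$ by Lemma \ref{lem:a} in case (a), or by Lemma \ref{lem:b} in case (b). If the procedure stops, return $\widehat\Sigma=0$.
\item From each observed row, form the matrices $O(\cdot,\widehat\bp)$ and $D(\cdot,\widehat\bp)$ of \eqref{eq:OD}.
\item Apply $\mathcal E$ to each of these two sequences, and let $\widehat\Sigma$ be the sum of the two outputs.
\end{enumerate}
\end{tcolorbox}

\begin{proof}[Proof of Theorem \ref{thm:main}]
With probability at least $1-\delta$, the conclusion of Lemma \ref{lem:a} or Lemma \ref{lem:b} holds, and so does that of Proposition \ref{prop:oracle} for both $O(Y,\bp)$ and $D(Y,\bp)$. If the procedure stops, the error is $\lambda\lesssim\cR$.

Otherwise, let $H=\diag(h_1,\dots,h_d)$. For every uncorrupted row,
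\[
O(Y,\widehat\bp)=H\,O(Y,\bp)\,H,\qquad D(Y,\widehat\bp)=H^{1/2}D(Y,\bp)H^{1/2}.
\]
Proposition \ref{prop:oracle} is uniform in the rescaling, so it applies to the random matrices $H$ and $H^{1/2}$. With Lemma \ref{lem:var}, it gives $\|\widehat\Sigma-\Sigma_H\|\lesssim\kappa^2\cR$, where
\[
\Sigma_H=H\off(\Sigma)H+H\diag(\Sigma)=H\Sigma H-H(H-I_d)\diag(\Sigma).
\]
Let $\Delta=\|(H-I_d)\Sigma^{1/2}\|_F$, so that $\Delta^2=\sum_j\Sigma_{jj}(h_j-1)^2$. Then
\[
\|\Sigma_H-\Sigma\|\le\|(H-I_d)\Sigma H\|+\|\Sigma(H-I_d)\|+2\max_j|h_j-1|\Sigma_{jj}\le5\sqrt\lambda\,\Delta .
\]
By \eqref{eq:adm} and \eqref{eq:R2}, $\lambda\Delta^2\lesssim\cR^2$. Since $\kappa\ge1$, the theorem follows.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We will twice use the following observation. Let $\gamma$ be a centred Gaussian variable, and let $\theta$ be an independent symmetric variable with $\E\theta^4=1$. If $z^2\le2\E\gamma^2$, then $U=\gamma+z\theta$ satisfies
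\begin{equation}\label{eq:kurt}
\E U^4\le3(\E U^2)^2+z^4\le7(\E U^2)^2 .
\end{equation}

\subsection{Proof of Theorem \ref{thm:lower}}

The complexity terms come from Assouad's method, and the terms containing $\eps$ from a two-point argument. Below, $w_I$ is the restriction of a vector $w$ to $I\subset[d]$.

\begin{lemma}\label{lem:cube}
Let $I,J$ be a partition of $[d]$, let $b\in[0,1]^d$, and let $w=\sigma\odot b$. Suppose that $|w|^2\le\lambda$ and
\[
Np_jb_j^2\min\Big\{1,\sum_lp_lb_l^2\Big\}\le\frac14\qquad\text{for all }j\in J .
\]
Then $\cR^*\gtrsim|w_I|\,|w_J|$.
\end{lemma}

\begin{proof}
Let $\omega\in\{\pm1\}^d$ equal $1$ on $I$ and be uniformly random on $J$. With independent standard Gaussians $g,\gamma_1,\dots,\gamma_d$, set $X_j=\sigma_j(\omega_jb_jg+\gamma_j)/\sqrt2$. For each $\omega$, this Gaussian law belongs to the class, because its covariance is
\[
\Sigma^\omega=\tfrac12\diag(\sigma_1^2,\dots,\sigma_d^2)+\tfrac12(\omega\odot w)(\omega\odot w)^T .
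\]
Fix $\omega$ and $j\in J$. Condition on the mask and on the observed coordinates other than $j$, whose law does not depend on $\omega_j$. The conditional mean $\widehat g$ of $g$ satisfies $\E[\widehat g^{\,2}\mid\xi]=x/(1+x)$, where $x=\sum_{l\ne j}\xi_lb_l^2$. The variable $\sqrt2X_j/\sigma_j$ is conditionally Gaussian with mean $\omega_jb_j\widehat g$. Its conditional variance is at least one and does not depend on $\omega_j$.

The divergence between the laws of the sample before and after flipping $\omega_j$ is therefore at most $2Np_jb_j^2\,\E\widehat g^{\,2}\le1/2$. By Pinsker's inequality, any guess of $\omega_j$ is wrong with probability at least $1/4$.

Given an estimator $\widehat\Sigma$, let $\Sigma^{\widehat\omega}$ be a nearest matrix of the family, and let $U=\sum_{j\in J}w_j^2\mathbf 1\{\widehat\omega_j\ne\omega_j\}$. We have $U\le|w_J|^2$ and $\E U\ge|w_J|^2/4$. Hence $U\ge|w_J|^2/8$ with probability at least $1/7>\delta$. The $I\times J$ block shows that
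\[
2\|\widehat\Sigma-\Sigma^\omega\|\ge\|\Sigma^{\widehat\omega}-\Sigma^\omega\|\ge|w_I|\sqrt U.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:two}
Let $I,J\subset[d]$ be nonempty, and either disjoint or equal. Let $q$ be the probability that the set of observed coordinates meets both $I$ and $J$. Put $v(I)=\min\{\lambda,\sum_{j\in I}\sigma_j^2\}$. Then
\[
(\cR^*)^2\gtrsim v(I)\,v(J)\min\{1,\eps/q\}.
\]
\end{lemma}

\begin{proof}
Choose $x$ supported on $I$ with $|x_j|\le\sigma_j/2$ and $|x|^2=v(I)/4$. Choose $y$ for $J$ in the same way. Let $\tau=\min\{1,\eps/q\}/8$. Let $\theta$ take each of the values $\pm\tau^{-1/4}$ with probability $\tau/2$, and be zero otherwise. With independent standard Gaussians $g,g'$, define
\begin{align*}
&X^\pm=(g+\theta)x+(g'\pm\theta)y&&\text{if }I\cap J=\emptyset,\\
&X^+=(g+\theta)x,\qquad X^-=gx&&\text{if }I=J .
\end{align*}
In the first case, the covariances are $xx^T+yy^T+\sqrt\tau(x\pm y)(x\pm y)^T$. In the second, they are $(1+\sqrt\tau)xx^T$ and $xx^T$. These formulas and \eqref{eq:kurt} show that the laws belong to the class. In both cases the two covariances are at distance at least $\sqrt{\tau v(I)v(J)}/4$.

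Couple the two rows through the same mask and the same $g,g',\theta$, except that $X^-$ uses $-\theta$ when no coordinate of $I$ is observed. By symmetry, this preserves the law of each row. The rows agree unless $\theta\ne0$ and the observed coordinates meet both $I$ and $J$. This event has probability $\tau q\le\min\{1,\eps\}/8$.

Let $Z$ be the number of rows on which the two coupled samples differ. If $\eta\ge\eps/2$, Markov's inequality gives $\PP(Z\le\eta N)\ge3/4$. Otherwise $\eps N<2\log(1/\delta)$, and $\PP(Z=0)\ge e^{-\eps N/4}\ge\sqrt\delta$. In either case, with probability greater than $2\delta$, the adversary can turn the first sample into the second. So no estimator can have error less than half the distance with probability $1-\delta$ under both laws.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
By \eqref{eq:R2}, $\cR$ is nondecreasing in $\lambda$ and in each $a_j$. Theorem \ref{thm:main}(a) and the zero estimator thus give $\cR^*\lesssim\min\{\lambda,\cR\}$. For the converse, it suffices to treat each term of $\cR$ separately.

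\textbf{Case (i):} By scaling, take $\sigma_j=1$, so that $1\le\lambda\le d$. Since $\eps\ge1/N$,
\[
\cR\lesssim\sqrt{\frac{\lambda d}{pN}}+\frac1p\sqrt{\frac dN}+\Big(\lambda+\frac1p\Big)\sqrt\eps .
\]
Partition $[d]$ into sets $I,J$ of size at least $d/3$, and apply Lemma \ref{lem:cube} twice.
\begin{itemize}
\item Take $b_j^2=\lambda/d$ on $I$ and $b_j^2=\min\{\lambda/d,1/(4pN)\}$ on $J$. This gives $\cR^*\gtrsim\min\{\lambda,\sqrt{\lambda d/(pN)}\}$.
\item Take $b_j^2=\min\{\lambda/d,1/(2p\sqrt{Nd})\}$ for all $j$. This gives $\cR^*\gtrsim\min\{\lambda,p^{-1}\sqrt{d/N}\}$.
\end{itemize}
Next, apply Lemma \ref{lem:two} to disjoint sets of size $n=\max\{1,\lfloor\lambda/2\rfloor\}\in[\lambda/4,\lambda]$. Here $q\le\min\{1,np\}^2$, so $\cR^*\gtrsim\min\{n,\max\{n,1/p\}\sqrt\eps\}$. This accounts for the last term.

\textbf{Case (ii):} We have $Np_jp_l\ge d$ and $\eps\le p_jp_l$ for all $j,l$, and
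\[
\cR^2\lesssim\frac{\lambda A}{N}+\frac{a_1A}{N}+\lambda^2\eps+a_1a_2\eps+\lambda a_1\eps .
\]
For the first term, we need a partition with $\sum_I\sigma_j^2\ge\lambda/4$ and $\sum_Ja_j\ge A/2$. If some $\sigma_j^2\ge\lambda/4$, take $I=\{j\}$. Otherwise, split $[d]$ greedily into two sets on each of which the $\sigma_j^2$ sum to at least $\lambda/4$, and let $J$ be the one with the larger sum of the $a_j$. Take $b$ constant on $I$ with $|w_I|^2=\lambda/4$, and $b_j^2=1/(4Np_j)\le1/(4d)$ on $J$. Then $|w|^2\le\lambda/2$, and Lemma \ref{lem:cube} gives $(\cR^*)^2\gtrsim\lambda A/N$.

For the second term, take $I=\{1\}$, $b_1^2=1/2$, and $b_j^2=1/(4Np_1p_j)\le1/(4d)$ for $j\ge2$. Then $|w|^2\le\lambda$ and $\sum_lp_lb_l^2\le p_1/2+d/(4Np_1)\le p_1$. Lemma \ref{lem:cube} gives $(\cR^*)^2\gtrsim a_1A/N$.

The remaining terms follow from Lemma \ref{lem:two}. The choice $I=J=[d]$ gives $\lambda^2\eps$. The choice $I=\{1\}$, $J=\{2\}$ gives $a_1a_2\eps$. For the last term, take $I=\{1\}$, with $J=\{1\}$ if $\sigma_1^2\ge\lambda/2$ and $J=\{2,\dots,d\}$ otherwise. Then $v(J)\ge\lambda/2$ and $q\le p_1$, which gives $\lambda a_1\eps$.
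\end{proof}

\subsection{Evidence of Computational Hardness}

In this subsection the data are complete and uncorrupted. Fix $\alpha\in(0,1/4]$ and let $N=\lceil d/\alpha\rceil$. For a unit vector $u$ and $t\in[0,1]$, let $P_{u,t}$ be the law of $\theta u+G$. Here $G\sim\mathcal N(0,2I_d-uu^T)$, and the independent variable $\theta$ takes each of the values $\pm\alpha^{-1/2}$ with probability $t/2$ and is zero otherwise. Consider the problem of testing
\[
\PP_0=\mathcal N(0,2I_d)^{\otimes N}\qquad\text{against}\qquad\PP_1=\E_u\,P_{u,\alpha}^{\otimes N},
\]
where $u$ is uniform on the sphere.

This is a noisy version of the planted sparse vector problem, and an instance of non-Gaussian component analysis \cite{DKS,MW}. Part (ii) below is a standard calculation for such problems, included for completeness. Part (i) uses a change of measure to turn high confidence into robustness. See \cite{CL} for the general relation between these two properties.

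\begin{proposition}\label{prop:hard}
For every $K>0$ there are $\alpha\in(0,1/4]$ and $c_K,C_K>0$ such that the following holds for all $d$.
\begin{itemize}
\item[(i)] Let $\delta=\alpha^{3\alpha N}$. Suppose that, for every centred law satisfying \eqref{eq:hyp} with $\kappa=2$, an estimator achieves $\|\widehat\Sigma-\Sigma\|\le K\|\Sigma\|\sqrt{(d+\log(1/\delta))/N}$ with probability at least $1-\delta$. Then the test that rejects $\PP_0$ when $\|\widehat\Sigma-2I_d\|>1/4$ has both error probabilities at most $2e^{-d/3}$.
\item[(ii)] Every polynomial $f$ of the sample of degree at most $c_Kd$ satisfies $|\E_1f-\E_0f|\le C_K\sqrt{\Var_0(f)/d}$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Choose $\alpha$ so that $2K\sqrt{\alpha+3\alpha\log(1/\alpha)}\le1/4$. The guaranteed error is then at most $1/4$ whenever $\|\Sigma\|\le2$. In particular, the test errs under $\PP_0$ with probability at most $\delta$.

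By \eqref{eq:kurt}, the law $P_{u,\alpha^2}$ satisfies \eqref{eq:hyp} with $\kappa=2$. Its covariance is $2I_d-(1-\alpha)uu^T$, so under $P_{u,\alpha^2}^{\otimes N}$ the test accepts with probability at most $\delta$. Let $Z$ be the number of nonzero $\theta_i$. The likelihood ratio of $(\theta_i,G_i)_{i\le N}$ for $t=\alpha$ against $t=\alpha^2$ is at most $\alpha^{-Z}$. By Chernoff's bound, under $P_{u,\alpha}^{\otimes N}$ the test accepts with probability at most
\[
\alpha^{-2\alpha N}\delta+\PP\big(\mathrm{Bin}(N,\alpha)>2\alpha N\big)\le\alpha^{\alpha N}+e^{-\alpha N/3}\le2e^{-d/3}.
\]

(ii) Divide the data by $\sqrt2$. The density of $P_{u,\alpha}$ with respect to the standard Gaussian is then $\ell(\langle x,u\rangle)$, where $\ell$ is bounded and depends only on $\alpha$. Expand $\ell=\sum_jc_j\mathsf h_j$ in orthonormal Hermite polynomials. The marginal along $u$ is symmetric with variance one, so $c_0=1$ and $c_1=c_2=c_3=0$. Let $\chi=\sum_{j\ge4}c_j^2<\infty$ and $\phi(t)=\sum_jc_j^2t^j$.

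For a standard Gaussian vector $x$, we have $\E\,\mathsf h_i(\langle x,u\rangle)\mathsf h_j(\langle x,u'\rangle)=\mathbf 1\{i=j\}\langle u,u'\rangle^j$. The Hermite component of degree $j$ of $d\PP_1/d\PP_0$ therefore has squared norm $\phi_j\,\E\langle u,u'\rangle^j$. Here $u,u'$ are independent and uniform, and $\phi_j$ is the coefficient of $t^j$ in $\phi(t)^N$, which vanishes for $j=1,2,3$.

For $4\le j\le N$, take $t=(j/N)^{1/4}$. Then $\phi_j\le t^{-j}e^{\chi Nt^4}=e^{\chi j}(N/j)^{j/4}$. Also $0\le\E\langle u,u'\rangle^j\le(j/d)^{j/2}$ and $N\le2d/\alpha$. The squared norm is thus at most $(K'j/d)^{j/4}$, with $K'=2e^{4\chi}/\alpha$. For $c_K=1/(2K')$, the sum over $1\le j\le c_Kd$ is at most
\[
\frac{K'}{d}\sum_{j\ge4}j\,2^{1-j/4}\lesssim\frac{K'}{d}.
\]
The claim follows from the Cauchy--Schwarz inequality.
\end{proof}

Hence no polynomial-time estimator satisfies \eqref{eq:old}, unless this testing problem can be solved in polynomial time for all small fixed $\alpha$. By part (ii), the low-degree heuristic \cite{KWB} predicts that it needs nearly exponential time. That prediction is a conjecture, and the heuristic is known to fail for some other problems \cite{BHJK}. Theorems \ref{thm:main} and \ref{thm:lower} do not depend on it.

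\end{document}
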